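\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

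\begin{document}
\title[The relative Mumford--Newstead theorem for nodal curves]{The relative Mumford--Newstead theorem for nodal curves in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Basu's relative Mumford--Newstead theorem to every rank and to degenerations with an arbitrary nodal special fibre. The third integral cohomology of the limiting fixed determinant moduli space is an extension of the first cohomology of the curve by a combinatorial group. This group vanishes for curves of compact type, for curves with at most two components and for curves without smooth rational components. In these cases the intermediate Jacobian is the generalised Jacobian of the curve. We also show that this last statement fails for a stable curve of genus five.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\geq 2$. Denote by $M_X$ the moduli space of stable bundles on $X$ of rank $r\geq 2$ with a fixed determinant of degree prime to $r$. The second intermediate Jacobian of a projective variety $M$, smooth or not, is
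\[
J^2(M):=H^3(M,\C)/\bigl(F^2+H^3(M,\Z)\bigr).
\]
Mumford and Newstead \cite{MN} for $r=2$, and Narasimhan and Ramanan \cite{NR} for all $r$, proved that $J^2(M_X)$ is the Jacobian of $X$.

Basu \cite{B} showed that this isomorphism survives a degeneration when $r=2$ and the special fibre consists of two smooth curves of genus greater than $3$ meeting at one point. His moduli space is a fixed determinant version of the space of torsion free sheaves of Nagaraj and Seshadri \cite{NS}; the Betti numbers of its components were later found in \cite{BDS}. Basu, Dan and Kaur \cite{BDK} treated irreducible curves with one node, again for $r=2$, using Gieseker's model instead of torsion free sheaves. Dan and Kaur \cite{DK} studied the higher intermediate Jacobians in that setting. In all these papers the limit has two smooth components crossing normally. We allow any rank and any nodal curve.

Let $\pi:\cX\to C$ be a flat projective family of connected curves of genus $g\geq 2$ over a smooth curve. Assume that $\pi$ is smooth away from $0\in C$ and that $X_0=\pi^{-1}(0)$ is nodal. The surface $\cX$ need not be regular. Fix $r\geq 2$ and a line bundle $\cL$ on $\cX$, and put $\chi=\deg \cL|_{X_0}+r(1-g)$. Fix also a relatively ample line bundle, of degree $c_v$ on the component $v$ of $X_0$, and put $\mu_v=c_v\chi/(r\sum_w c_w)$. We assume throughout that this polarisation is \emph{generic}:
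\begin{equation}\label{generic}
\textstyle\sum_v \rho_v\mu_v\notin\Z\quad\text{for all integers $0\leq \rho_v\leq r$, not all $0$ and not all $r$.}
\end{equation}
This forces $\gcd(r,\chi)=1$, and beyond that it excludes only finitely many hyperplanes of polarisations. For two components and $r=2$ it is the numerical hypothesis of \cite{B}.

Let $\cU\to C$ be the relative moduli space of stable torsion free sheaves of rank $r$ and Euler characteristic $\chi$. For $t\neq 0$ let $M_t\subset\cU_t$ be the locus of bundles with determinant $\cL|_{X_t}$. As in the work of Sun \cite{Su1,Su2}, we take the closure of $\bigcup_{t\neq0}M_t$ in $\cU$. We denote its normalisation by $\cM$ and the fibre of $\cM$ over $0$ by $M_0$. In the situation of \cite{B} these are the spaces considered there.

In Definition \ref{defK} we introduce a finitely generated abelian group $K=H^1(\Sigma,\Lambda)$. Here $\Sigma$ is a finite poset, which records the numerical types of the sheaves in $M_0$, and $\Lambda$ is an explicit system of lattices on it. Let $\Delta\subset C$ be a small disc about $0$, and let $J^0(\cX)\to\Delta$ be the family of generalised Jacobians $\Pic^0(X_t)$.

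\begin{theorem}\label{main}
For every nodal curve $X_0$ and every $r\geq2$ the following hold.
\begin{enumerate}
\item There is an exact sequence of mixed Hodge structures
\[
0\to K(-1)\to H^3(M_0,\Z)\to H^1(X_0,\Z)(-1)\to 0,
\]
where $K(-1)$ has type $(1,1)$.
\item The intermediate Jacobians $J^2(M_t)$, $t\neq0$, extend canonically to a holomorphic family $J^2(\cM)\to\Delta$ of semi-abelian varieties, and there is an isomorphism $\Phi:J^0(\cX)\to J^2(\cM)$ over $\Delta$. Specialisation gives an exact sequence
\[
0\to K\otimes\C^*\to J^2(M_0)\to J^2(\cM)_0\to 0 .
\]
\end{enumerate}
\end{theorem}

So the relative Mumford--Newstead theorem holds exactly when $K$ is finite. To state a vanishing criterion, recall that the edges of a graph are partitioned into \emph{blocks}: two distinct edges are in the same block if they lie on a common simple cycle.

\begin{theorem}\label{vanish}
Suppose that
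\begin{enumerate}
\item[$(*)$] for each block $\beta$ of the dual graph with at least three vertices, every connected component of the partial normalisation of $X_0$ at the nodes in $\beta$ has positive arithmetic genus.
\end{enumerate}
Then $K=0$. Hence $H^3(M_0,\Z)\simeq H^1(X_0,\Z)(-1)$, and the fibre of $J^2(\cM)$ over $0$ is $J^2(M_0)\simeq\Pic^0(X_0)$.
\end{theorem}

Condition $(*)$ holds if $X_0$ is of compact type, if it has at most two components (with any number of nodes), or if it has no smooth rational component. In the first case we can also carry the polarisation across the special fibre; in \cite{B} it is constructed for $t\neq0$.

\begin{corollary}\label{ct}
Let $X_0$ be of compact type, with any number of components of any genera. Then $H^3(M_0,\Z)$ is free of rank $2g$ and pure, and $\{J^2(M_t)\}_{t\in\Delta}$ is a family of abelian varieties. Cup product on $M_t$ defines a principal polarisation on $J^2(M_t)$ for every $t\in\Delta$, including $t=0$, and $\Phi$ preserves the polarisations.
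\end{corollary}

One might expect the conclusion of Theorem \ref{vanish} for all stable curves. This is false.

\begin{theorem}\label{counter}
There is a family as above, with $r=2$, with $\cX$ regular and with $X_0$ stable of genus $5$, for which $K$ is infinite. For this family $\dim J^2(M_0)\geq 6$, whereas $\dim J^2(M_t)=5$ for $t\neq0$.
\end{theorem}

Thus $(*)$ cannot be dropped, although we do not claim that it is necessary for the vanishing of $K$.

The Mayer--Vietoris argument of \cite{B} is not available here, because $\cM$ is usually singular. Starting from Faltings' description \cite{F} of $\cU$, we show that $\cM$ is locally modelled on the closure of a reductive group in a space of matrices. This determines the nearby cycles in low degrees, and a weight argument identifies the kernel of specialisation with $K$. The vanishing of $K$ comes from convexity. The passage from cohomology to families of Jacobians in Section \ref{degen} follows \cite{B,BDK}. The local structure of $\cM$ is established in the Appendix.

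\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We work over $\C$. Cohomology has integer coefficients unless others are indicated.
\item $\Gamma$ is the dual graph of $X_0$, with vertex set $V$ and edge set $N$. Each edge $e$ is oriented, from $e^-$ to $e^+$, and $\partial e=e^+-e^-$. We put $H=\ker(\partial:\R^N\to\R^V)$ and $H_\Z=H\cap\Z^N$. Both are direct sums over the blocks of $\Gamma$. An element of $\R^N$ or of $(\C^*)^N$ is a \emph{coboundary} if it pairs trivially with $H_\Z$.
\item $\nu:\bigsqcup_v X_v\to X_0$ is the normalisation, $g_v$ is the genus of $X_v$, and $d_v$ is the degree of $\cL$ on $X_v$. The points over the node $e$ are $p_e^\pm\in X_{e^\pm}$.
\item Near $e$ the family has equation $xy=\tau_e$, where $\tau_e=t^{m_e}$ for a parameter $t$ on $C$. Here $x$ is a coordinate at $p_e^-$ and $y$ is one at $p_e^+$. We put
\[
A=\{s\in\R^N:\ (m_es_e)_e\text{ is a coboundary}\},
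\]
so that $\R^N=A\oplus H$.
\item We replace $C$ by an \'etale neighbourhood of $0$ whenever convenient. In particular, a section of $\pi$ passes through a smooth point of each component of $X_0$.
\end{itemize}

\subsection{Torsion free sheaves and their types}
Let $F$ be a torsion free sheaf on $X_0$, of rank $r$ on every component. Its stalk at $e$ is $\cO^{r-k_e}\oplus\mathfrak m^{\oplus k_e}$ for some $k_e$. Let $E_v$ be the pullback of $F$ to $X_v$ modulo torsion. There are vector spaces $W_e$ of dimension $r-k_e$ and surjections $q_e^\pm:E_{e^\pm}(p_e^\pm)\to W_e$ such that
\[
0\to F\to\bigoplus_v\nu_*E_v\xrightarrow{\ q^+-q^-\ }\bigoplus_e W_e\to0
\]
is exact. Conversely, any such data define a torsion free sheaf.

A sheaf $F$ with $\chi(F)=\chi$ is semistable if $\chi(G)\leq\sum_v\mu_v\rk_vG$ for all $G\subset F$. It suffices to test the largest subsheaves with given generic fibres. So the condition is that
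\begin{equation}\label{stab}
\sum_v\chi(G_v)-\sum_e\dim\bigl(q_e^+(G_{e^+})+q_e^-(G_{e^-})\bigr)\leq\sum_v\mu_v\rk G_v
\end{equation}
for all subbundles $G_v\subset E_v$. By \eqref{generic}, semistable sheaves are stable. Hence $\cU$ is projective over $C$ \cite{Si}. Since $\gcd(r,\chi)=1$, it carries a universal sheaf $\cF$.

The following way of recording degrees is modelled on the rank one theory of Oda and Seshadri \cite{OS}. A \emph{box} is a set $B=\prod_e[l_e,u_e]\subset\R^N$ with integers $l_e\leq u_e$. We write $B^\circ$ for its relative interior and put $S(B)=\{e:l_e<u_e\}$. We say that $F$ has \emph{type} $B$ if
\begin{equation}\label{type}
k_e=u_e-l_e,\qquad \deg E_v=d_v+\sum_{e^+=v}l_e-\sum_{e^-=v}u_e .
\end{equation}
This implies $\chi(F)=\chi$. Two types of the same sheaf differ by a translation in $H_\Z$. A box is \emph{admissible} if it is a type of some stable sheaf.

We give a finite poset the topology whose open sets are the lower sets. A sheaf $\cG$ on it is then a compatible system of maps $\cG(p)\to\cG(p')$ for $p'\leq p$. Cohomology with constant coefficients is that of the order complex.

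\begin{definition}\label{defK}
Let $\Sigma$ be the set of admissible boxes $B$ with $B^\circ\cap A\neq\emptyset$, ordered by inclusion. Let $\Lambda$ be the quotient of the constant sheaf $\Z^N$ on $\Sigma$ with stalks
\[
\Lambda(B)=\Z^N/\bigl(H_\Z+\Z^{N\setminus S(B)}\bigr).
\]
We put $K=H^1(\Sigma,\Lambda)$.
\end{definition}

The set $\Sigma$ is finite, because stable sheaves are bounded and $H\cap A=0$. The group $\Lambda(B)$ is free, since $\partial$ identifies it with the reduced group $\widetilde H_0(\Gamma\setminus S(B))$.

\subsection{Existence of stable sheaves}
The next fact is standard.

\begin{fact}\label{par}
Let $X$ be a smooth projective curve of positive genus. At finitely many points $p$ fix integers $0\leq w_p\leq r$ and real numbers $\alpha_p\in[0,1]$. In each degree there is a bundle $E$ of rank $r$, with surjections $q_p:E(p)\to\C^{w_p}$, such that
\[
\frac{\chi(G)-\sum_p\alpha_p\dim q_p(G)}{\rk G}
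\]
takes its maximum over the nonzero subbundles $G$ at $G=E$.
\end{fact}

\begin{proof}
A point with $\alpha_p=1$ can be removed by passing to $\ker(E\to\C^{w_p})$. We then ask for a semistable parabolic bundle with weight $\alpha_p$ on $\ker q_p$ and weight $0$ on the quotient. By adding a point with a single weight and twisting by a line bundle, we may assume that the parabolic degree is zero. The prescribed unitary local monodromies then have product in $SU(r)$, where every element is a commutator. They therefore come from a unitary representation of the fundamental group of the punctured curve. The associated parabolic bundle is semistable \cite{MS}.
\end{proof}

For locally free sheaves, results like the following go back to Teixidor i Bigas \cite{T}. Define $\eta\in\R^V$ by $\eta_v=r\mu_v-d_v-r(1-g_v)+r\,\#\{e:e^-=v\}$. Note that $\sum_v\eta_v=0$.

\begin{lemma}\label{exist}
Suppose that all $g_v\geq1$. A box $B$ is admissible if and only if $B\subset\prod_e[h_e,h_e+r]$ for some $h\in\R^N$ with $\partial h=\eta$.
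\end{lemma}

\begin{proof}
Put $w_e=r-k_e$, and write $l_e-h_e=\alpha_e^+w_e$ and $h_e+r-u_e=\alpha_e^-w_e$. By \eqref{type}, the condition says that $w_e\geq0$ and that there are $\alpha_e^\pm\geq0$ with $\alpha_e^++\alpha_e^-=1$ and
\begin{equation}\label{split}
\chi(E_v)-r\mu_v=\sum_{e^+=v}\alpha_e^+w_e+\sum_{e^-=v}\alpha_e^-w_e\qquad(v\in V).
\end{equation}
Let $F$ be stable of type $B$, and let $I\subset V$. Apply \eqref{stab} with $G_v=E_v$ for $v\in I$ and $G_v=0$ otherwise. It shows that $\sum_{v\in I}(\chi(E_v)-r\mu_v)$ is at most the sum of $w_e$ over the edges meeting $I$, with equality for $I=V$. This is the criterion of the supply and demand theorem \cite{G} for solving \eqref{split}.

Conversely, given \eqref{split}, choose the $E_v$ and $q_e^\pm$ by Fact \ref{par} with the weights $\alpha_e^\pm$. The dimension of a sum of two subspaces is at least any convex combination of their dimensions. Hence \eqref{stab} holds.
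\end{proof}

\subsection{The fixed determinant moduli space}\label{fixed}
For the proof of Theorem \ref{vanish} we also need certain families with two parameters. In this subsection and in the Appendix, $C$ may therefore be a smooth surface with coordinates $t=(t_1,t_2)$. In that case we assume that $N=N_1\sqcup N_2$, that each $N_i$ is a union of blocks, and that $\tau_e=t_i^{m_e}$ for $e\in N_i$. The locus where all $t_i\neq0$ is marked by an asterisk. The space $\cM$ is defined as before, by closure from $C^*$ and normalisation. If $C$ is a curve we put $t_1=t$ and $N_1=N$.

Let $B$ be a box with $B^\circ\cap A\neq\emptyset$, and put $S=S(B)$ and $k_e=u_e-l_e$. For $P=(P_e)\in\prod_eGL_{k_e}$ and $t\in(\C^*)^{\dim C}$ put
\[
Q_e=\tau_eP_e^{-1},\qquad z_e=\tau_e^{\,l_e}\det P_e ,
\]
where $\det P_e=1$ if $k_e=0$. Let $G_B$ be the group of those $(P,t)$ for which $z=(z_e)$ is a coboundary, and let $G_B^1$ be the subgroup where $t=1$. Let $Y_B$ be the closure of $G_B$ in the affine space of all $(P,Q,t)$. For two parameters, $Y_B=Y_1\times Y_2$, where $Y_i$ is built in the same way from $N_i$ and $t_i$.

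\begin{lemma}\label{cone}
As a variety, $G_B^1\simeq\prod_eSL_{k_e}\times\operatorname{Hom}(\Lambda(B),\C^*)$. The group $G_B$ is connected and maps onto $(\C^*)^{\dim C}$. It contains a central one parameter subgroup that acts with positive weights on $P$, $Q$ and $t$.
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $\Lambda(B)$, and shows that $G_B^1$ is connected. Choose a rational point $s\in B^\circ\cap A$ and a sufficiently divisible $d>0$. Put $t_i=\lambda_i^d$, and let $P_e$ be the scalar $\lambda_i^{dm_e(s_e-l_e)/k_e}$ for $e\in S\cap N_i$. Then $z_e=\lambda_i^{dm_es_e}$ for $e\in N_i$, which is a coboundary. Since $0<s_e-l_e<k_e$ for $e\in S$, the remaining assertions follow.
\end{proof}

We call a variety with such a contracting action a cone. An irreducible cone is analytically irreducible at its vertex, because its normalisation is again a cone.

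Let $X_S$ be the partial normalisation of $X_0$ at $S$. For $F$ of type $B$, let $E_S$ be the pullback of $F$ to $X_S$ modulo torsion; it is a vector bundle. We define a line bundle $L_B$ on $X_S$. Start with $\nu^*\cL\bigl(\sum_e(l_ep_e^+-u_ep_e^-)\bigr)$. At each $e\notin S$ glue the generators $y^{-l_e}\ell$ and $x^{l_e}\ell$, where $\ell$ generates $\cL$ at $e$. The following proposition is proved in the Appendix.

\begin{proposition}\label{local}
\begin{enumerate}
\item A box contained in an admissible box is admissible.
\item The points of $M_0$ are the pairs $(F,B)$, where $B\in\Sigma$ and $F$ is a stable sheaf of type $B$ with $\det E_S\simeq L_B$.
\item For suitable $a,a'$, the germ of $\cM\times\C^a$ at $((F,B),0)$ is the normalisation of the germ of $Y_B\times\C^{a'}$ at the origin. The normalisation map is a homeomorphism and commutes with $t$. A point of $M_0$ that corresponds to $(P,Q,0)$ has the box $\prod_e[\,l_e+\rk Q_e,\ u_e-\rk P_e\,]$.
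\item For each $e$ there is an algebraic line bundle on $\cM$ with a generating section over $\cM^*$. In every chart as in $(3)$, this section is $z_e$ times a local generator.
\item Suppose that $\dim C=2$. Let $\cM'$ be the space attached to the restriction of $\cX$ to the diagonal $t_1=t_2$. The natural map $M_0'\to M_0$ is a homeomorphism. Let $\cM''$ be the space attached to the restriction of $\cX$ to a line $t_2=c$, with $c\neq0$ small. The natural map $\cM''\to\cM|_{t_2=c}$ is a homeomorphism near $t_1=0$.
\end{enumerate}
\end{proposition}

\begin{remark}
If $X_0$ is of compact type, then $H=0$, and each stable sheaf has a unique type. So $M_0$ is simply the set of stable sheaves with $\det E_v\simeq L_B|_{X_v}$ for all $v$. For two components this agrees with the descriptions in \cite{B,Su1}.
\end{remark}

Finally we recall what is known about the smooth fibres; see \cite{MN}, \cite[Theorem 3]{NR}, \cite[\S9]{AB} and \cite{DN}.

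\begin{fact}\label{smooth}
Let $t\in C^*$ and $p\in X_t$. Then $H^1(M_t)=0$, and $H^2(M_t)\simeq\Z$ is generated by the class $\theta$ of the ample line bundle $(\det R\Gamma(\cF))^{-r}\otimes(\det\cF_p)^{\chi}$. Poincar\'e duality followed by slant product with $c_2(\cF)$ is an isomorphism of integral Hodge structures
\[
\phi:H^1(X_t)(-1)\to H^3(M_t).
\]
\end{fact}

\section{Topology of \texorpdfstring{$M_0$}{M0}}

From now on $C$ is a curve, unless we say otherwise.

\subsection{The strata}
Let $b:M_0\to\Sigma$ be the map $(F,B)\mapsto B$, and put $M_B=b^{-1}(B)$.

\begin{proposition}\label{strata}
For $B\in\Sigma$ the stratum $M_B$ is nonempty and irreducible. Its closure is $\overline M_B=\bigcup_{B'\supset B}M_{B'}$, and $H^1(\overline M_B)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{local}(3), the union in the statement is a closed analytic subset, hence algebraic. Also, $M_B$ is closed in the locus where the $k_e$ have the given values. So $M_B\to\cU_0$ is finite and bijective onto a locally closed subset.

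Twisting $F$ by an element of $\Pic^0(X_0)$ multiplies $\det E_S$ by the $r$th power of its pullback. Since $\Pic^0(X_0)\to\Pic^0(X_S)$ is onto, $M_B\neq\emptyset$. For $n\gg0$, every $E_v$ occurring in $M_B$ is an extension of $L_B|_{X_v}((r-1)n)$ by $\cO(-n)^{r-1}$. These extensions form an affine space. A sheaf with $\det E_S\simeq L_B$ is then given by a pair of surjections $q_e^\pm$ for each $e\in S$, and a gluing isomorphism of prescribed determinant for each $e\notin S$. All these data form an irreducible rational variety, in which stability is open. Hence $M_B$ is irreducible and unirational.

Next consider the chart at a point $(F,B')$ with $B'=\prod[l'_e,u'_e]\supset B$. Let $O\subset Y_{B'}\cap\{t=0\}$ be the set of points with box $B$. It is defined by $\rk P_e=u'_e-u_e$ and $\rk Q_e=l_e-l'_e$. We claim that $O$ is a single orbit of the connected group $G^1_{B'}\times G^1_{B'}$, acting by left and right multiplication.

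To see that $O\neq\emptyset$, choose a rational $s\in B^\circ\cap A$ and put $t=\lambda^d$. Let $P_e$ be diagonal, with $u'_e-u_e$ entries $1$, then $u_e-l_e$ entries $\lambda^{dm_e(s_e-l_e)/(u_e-l_e)}$, and then $l_e-l_e'$ entries $\tau_e$. This curve lies in $G_{B'}$, and its limit $o$ at $\lambda=0$ lies in $O$.

Any point of $O$ is the limit of a formal arc in $G_{B'}$ on which $t$ is a power of the parameter $\lambda$. By the elementary divisor theorem over $\C[[\lambda]]$, we may act by special linear groups and assume that all $P_e(\lambda)$ are diagonal, with entries ordered by valuation. The leading coefficients of the $z_e(\lambda)$ form a coboundary, which is $1$ outside $S(B')$. Acting by a diagonal element of $G^1_{B'}$, we make them all $1$. Acting by diagonal matrices of determinant one, we then make the leading coefficient of every diagonal entry $1$. The limit is now $o$, which proves the claim.

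So the closure of $O$ is an irreducible cone. Therefore $(F,B')$ lies in $\overline M_B$, and $\overline M_B$ is analytically irreducible there. It follows that a resolution of $\overline M_B$ has connected fibres. Thus $H^1(\overline M_B)$ embeds in the first cohomology of a smooth projective unirational variety, which is zero.
\end{proof}

\begin{lemma}\label{poset}
Let $f:X\to\Pi$ be a map from a projective scheme to a finite poset. Suppose that each $X_p=f^{-1}(\Pi_{\geq p})$ is Zariski closed, nonempty and connected, with $H^1(X_p)=0$. If $\cG$ is a sheaf on $\Pi$ with free stalks of finite rank, then $H^i(X,f^*\cG)=H^i(\Pi,\cG)$ for $i=0,1$.
\end{lemma}

\begin{proof}
Embed $\cG$ in the sum, over $p$, of the constant sheaves $\cG(p)$ on the closed sets $\Pi_{\geq p}$. These sheaves are flasque. The embedding splits on stalks, so the cokernel again has free stalks. Iterating gives a flasque resolution. The pullback of each term has the same $H^0$ as that term, and has no $H^1$. Hence the same complex computes both sides in degrees $0$ and $1$.
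\end{proof}

\subsection{The third cohomology group}
Since $\cM|_\Delta$ retracts onto $M_0$, there are specialisation maps $\spe:H^i(M_0)\to H^i(M_t)$ for $t\in\Delta^*$. They are the edge maps of the spectral sequence of nearby cycles
\begin{equation}\label{ss}
E_2^{p,q}=H^p(M_0,R^q\psi\Z)\Longrightarrow H^{p+q}(M_t).
\end{equation}

\begin{lemma}\label{nearby}
We have $R^0\psi\Z=\Z$ and $R^1\psi\Z\simeq b^*\Lambda$. The stalk of $R^2\psi\Z$ at $(F,B)$ is $\bigwedge^2\Lambda(B)$, by cup product.
\end{lemma}

\begin{proof}
By Proposition \ref{local}(3) and the contracting action, the Milnor fibre at $(F,B)$ has the homotopy type of $G^1_B$. Lemma \ref{cone} gives its cohomology in degrees at most $2$.

Write the section of Proposition \ref{local}(4) in a local generator. This gives a function with values in $\C^*$ away from $M_0$, well defined up to a unit on $\cM$. It therefore defines a global section of $R^1\psi\Z$, whose germ at $(F,B)$ is the class of $\det P_e$. The resulting map $\Z^N\to R^1\psi\Z$ is, on stalks, the projection to $\Lambda(B)$.
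\end{proof}

\begin{theorem}\label{third}
The kernel of $\spe:H^3(M_0)\to H^3(M_t)$ is isomorphic to $K$ and has Hodge type $(1,1)$. The image is $\phi(H^1(X_0))$, where $H^1(X_0)$ is embedded in $H^1(X_t)$ by specialisation.
\end{theorem}

\begin{proof}
We begin with the image. By the Picard--Lefschetz formula, $H^1(X_0)$ is the group of monodromy invariants in $H^1(X_t)$. Since $\phi$ commutes with monodromy, the image of $\spe$ lies in $\phi(H^1(X_0))$. Now remove small neighbourhoods of the nodes from $\cX|_\Delta$. What remains is differentiably a product $X^\circ\times\Delta$. Every class $\alpha\in H^1(X_0)$ is Poincar\'e dual in $X_t$ to a cycle $\gamma$ in $X^\circ$. The universal sheaf gives a vector bundle on $X^\circ\times\cM|_\Delta$. The slant product of its second Chern class with $\gamma$ lies in $H^3(\cM|_\Delta)=H^3(M_0)$ and specialises to $\phi(\alpha)$.

We turn to the kernel. The line bundle of Fact \ref{smooth} is defined on all of $\cM$, with $p$ moving along a section of $\pi$. So $\spe$ is onto in degree $2$, and $E_\infty^{1,1}=E_\infty^{0,2}=0$ in \eqref{ss}. By Proposition \ref{strata} and Lemmas \ref{poset} and \ref{nearby}, we have $E_2^{1,1}=K$. Hence $d_2$ embeds $K$ in $H^3(M_0)$, and the sequence
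\begin{equation}\label{d3}
0\to E_3^{0,2}\xrightarrow{d_3}H^3(M_0)/K\xrightarrow{\spe}H^3(M_t)
\end{equation}
is exact.

To show that $E_3^{0,2}=0$ we use weights. Nearby cycles lift to Saito's derived category of mixed Hodge modules. That category has a $t$-structure lifting the ordinary one on constructible sheaves \cite[4.6]{Sa}. So the sheaves $R^q\psi\Q$ underlie objects of its heart, and \eqref{ss} is, over $\Q$, a spectral sequence of mixed Hodge structures.

Let $U$ be a small Zariski neighbourhood in $\cM$ of a point of $M_0$. The functions used in Lemma \ref{nearby} give a morphism $U^*\to(\C^*)^N$. By that lemma, for $q\leq2$ the composite of $H^q((\C^*)^N,\Q)\to H^q(U^*,\Q)$ with the map to the stalk of $R^q\psi\Q$ is onto. So this stalk has type $(q,q)$. The space of global sections embeds in a finite sum of stalks, and has the same type. In particular $E_3^{0,2}\otimes\Q$ has weight $4$. But $H^3(M_0,\Q)$ has weights at most $3$, since $M_0$ is projective. By \eqref{d3}, the group $E_3^{0,2}$ is torsion. It lies in the torsion free group $H^0(M_0,R^2\psi\Z)$, so it is zero.

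It remains to find the type of $K$. Since $H^0(M_0,R^1\psi\Q)$ has type $(1,1)$, the surjection $\Q^N(-1)\to R^1\psi\Q$ is a morphism in the heart. Let $\mathcal I$ be the sum of the constant objects $\Lambda(B)\otimes\Q(-1)$ on the $\overline M_B$. The natural morphism $\Q^N(-1)\to\mathcal I$ factors through a monomorphism $R^1\psi\Q\to\mathcal I$, as can be checked on the underlying sheaves. The cokernel has stalks of type $(1,1)$, so its space of global sections has this type too. That space maps onto $K\otimes\Q$, because $H^1(M_0,\mathcal I)=0$.
\end{proof}

\subsection{Vanishing of \texorpdfstring{$K$}{K}}
For $J\subset N$, let $D_J\subset M_0$ be the closed set where $F$ fails to be locally free at every node of $J$. It is the preimage of $\Sigma_J=\{B\in\Sigma:J\subset S(B)\}$. By Proposition \ref{strata} and Lemma \ref{poset},
\begin{equation}\label{DJ}
H^i(D_J)=H^i(\Sigma_J)\qquad(i=0,1).
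\end{equation}

\begin{proposition}\label{acyclic}
If all $g_v\geq1$, then each $\Sigma_J$ has the cohomology of a point.
\end{proposition}

\begin{proof}
Let $H_\eta=\{h:\partial h=\eta\}$, which is a translate of $H$. For $h\in H_\eta$ put
\[
B(h)=\prod_e\bigl[\lceil h_e\rceil,\lfloor h_e\rfloor+r\bigr],\qquad
B_1(h)=\prod_e\bigl[\lceil h_e\rceil,\lfloor h_e\rfloor+1\bigr].
\]
Then $B(h)=B_1(h)+[0,r-1]^N$. By Lemma \ref{exist}, a box is admissible exactly when it lies in some $B(h)$. Let $\Omega$ be the set of $h$ such that $B(h)\cap A$ contains a point whose $e$th coordinate is interior to the $e$th side, for all $e\in J$. This set is bounded, since $H\cap A=0$.

We first show that $\Omega$ is compact and acyclic. Let $f:\R\to\R$ be a convex piecewise linear function with slope $j$ on $[j-1,j]$ for all $j\in\Z$. Its subdifferential at $a$ is $[\lceil a\rceil,\lfloor a\rfloor+1]$. For $w\in\R^N$ consider the convex function
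\[
f_w(h)=\sum_em_e\bigl(f(h_e)+w_eh_e\bigr)
\]
on $H_\eta$. It grows quadratically, so its minimisers form a nonempty convex set. A point $h$ is a minimiser if and only if some subgradient at $h$ vanishes on $H$. This means that $B_1(h)+w$ meets $A$.

Since $r\geq2$, it follows that $h\in\Omega$ if and only if $h$ minimises $f_w$ for some $w\in[0,r-1]^N$ with $0<w_e<r-1$ for $e\in J$. Only finitely many boxes $B_1(h)$ occur. So for small $\epsilon>0$ we may restrict $w$ to the compact convex set $I=[\epsilon,r-1-\epsilon]^J\times[0,r-1]^{N\setminus J}$. The set
\[
\{(h,w)\in H_\eta\times I:\ h\text{ minimises }f_w\}
\]
is compact. It maps onto $I$ and onto $\Omega$, and both maps have convex fibres. By the Vietoris--Begle theorem, $\Omega$ is acyclic.

The hyperplanes $h_e\in\Z$ cut $H_\eta$ into relatively open cells, and $\Omega$ is a finite subcomplex. Its cells correspond bijectively to the boxes $B(h)$, $h\in\Omega$, with faces corresponding to larger boxes. So the poset $\Pi$ of these boxes is acyclic.

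Send $B(h)$ to its smallest face containing $B(h)\cap A$. This face is the largest box in $B(h)$ whose relative interior meets $A$. We obtain an order preserving map $\Pi\to\Sigma_J$. For $B\in\Sigma_J$, the preimage of $\{B':B'\supset B\}$ consists of all the $B(h)$ containing $B$. These are the cells of the nonempty convex polytope $\{h\in H_\eta:u_e-r\leq h_e\leq l_e\}$, so the preimage is contractible. By Quillen's Theorem A \cite{Q}, the map $\Pi\to\Sigma_J$ is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{two}
If $\Gamma$ has two vertices and no loops, then $H^1(\Sigma_N)=0$, whatever the genera.
\end{lemma}

\begin{proof}
Here $A$ is a line, and each $B\in\Sigma_N$ gives an open interval $B^\circ\cap A$. By Proposition \ref{local}(1), some elements of $\Sigma_N$ have a common lower bound exactly when their intervals have a common point. Their intersection is then their greatest lower bound. So the cover of $\Sigma_N$ by the sets $\{B':B'\subset B\}$ has the same nerve as the family of intervals, and its nonempty intersections are contractible. Hence $\Sigma_N$ has the homotopy type of an open subset of a line.
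\end{proof}

\begin{lemma}\label{smoothing}
Let $\beta$ be a block that is not a loop. There is a family, satisfying the assumptions of the Introduction, whose special fibre is obtained from $X_0$ by smoothing the nodes outside $\beta$, and whose loci $D_J''$ satisfy
\[
H^0(D_J)\simeq H^0(D''_J),\qquad H^1(D_J)\hookrightarrow H^1(D''_J)\qquad(J\subset\beta).
\]
\end{lemma}

\begin{proof}
We may assume that $\beta\neq N$. The curve $X_0$, with its two line bundles, has a smooth algebraic versal deformation space. Choose \'etale coordinates on it that include the smoothing parameters of the nodes. Our family expresses these coordinates as functions of $t$. Substitute $t_2$ for $t$ in the smoothing parameters of the nodes outside $\beta$, and $t_1$ for $t$ in all other coordinates. This gives a family as in \S\ref{fixed}, with $N_1=\beta$, whose restriction to the diagonal is the given one. Its restriction to a line $t_2=c$ will be the required family. Its polarisation is generic, since its numbers $\mu_v$ are sums of the old ones.

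In the moduli space of the two parameter family, consider the closed set where $t_1=0$ and the sheaf is not locally free at any node of $J$. It is proper over the $t_2$-disc. By Proposition \ref{local}(5), its fibres over $0$ and $c$ are homeomorphic to $D_J$ and $D_J''$. In the charts it is the product of a closed cone in $Y_1$ with $Y_2\times\C^{a'}$. By Lemma \ref{cone}, the Milnor fibres of $t_2$ on it are nonempty and connected. So $R^0\psi\Z=\Z$, and the spectral sequence of nearby cycles gives both assertions.
\end{proof}

\begin{proof}[Proof that $(*)$ implies $K=0$]
We have $K=H^1(M_0,b^*\Lambda)$ and $b^*\Lambda=\bigoplus_\beta\Lambda_\beta$, where $\beta$ runs over the blocks. The stalk of $\Lambda_\beta$ at $(F,B)$ is
\[
\Z^\beta/\bigl((H_\Z\cap\Z^\beta)+\Z^{\beta\setminus S(B)}\bigr).
\]
If $\beta$ is a loop, then $\Lambda_\beta=0$. If $\beta$ has two vertices, then $\Lambda_\beta$ is the constant sheaf $\Z$ on $D_\beta$. Its $H^1$ vanishes by Lemmas \ref{smoothing} and \ref{two} and \eqref{DJ}.

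Let $\beta$ have at least three vertices. By $(*)$, all components of the special fibre in Lemma \ref{smoothing} are smooth of positive genus. By that lemma, Proposition \ref{acyclic} and \eqref{DJ}, each $D_J$ with $J\subset\beta$ is nonempty and connected, with $H^1(D_J)=0$. Now $\Lambda_\beta$ is pulled back from the poset of subsets of $\beta$ along $(F,B)\mapsto S(B)\cap\beta$, and Lemma \ref{poset} applies to this map. That poset has a greatest element, so its global sections functor is exact. Hence $H^1(M_0,\Lambda_\beta)=0$.
\end{proof}

\section{Degeneration of the intermediate Jacobian}\label{degen}

The maps $\phi$ of Fact \ref{smooth} form an isomorphism of integral variations of Hodge structure over $\Delta^*$. In particular, the local system $\mathbb H$ with fibres $H^3(M_t)$ has unipotent monodromy. Let $\overline{\mathcal H}$ be the canonical extension of $\mathbb H\otimes\cO$ to $\Delta$, with its Hodge filtration $\overline F^\bullet$, and let $j:\Delta^*\to\Delta$ be the inclusion. As in \cite{B,BDK}, put
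\[
J^2(\cM)=\overline{\mathcal H}/\bigl(\overline F^2+j_*\mathbb H\bigr).
\]

\begin{proof}[Proof of Theorems \ref{main} and \ref{vanish}]
The map $\phi$ extends to the canonical extensions and induces an isomorphism of limit mixed Hodge structures. The specialisation maps from $H^1(X_0)$ and $H^3(M_0)$ to these limits are morphisms of mixed Hodge structures. So Theorem \ref{main}(1) follows from Theorem \ref{third}.

For the family of curves, the canonical extension modulo $\overline F^1$ is $R^1\pi_*\cO_\cX$, by \cite{St} applied to the minimal resolution of $\cX$. The direct image under $j$ of the integral local system is $R^1\pi_*\Z$. The quotient $R^1\pi_*\cO_\cX/R^1\pi_*\Z$ is $J^0(\cX)$. Hence $\phi$ induces the isomorphism $\Phi$.

By strictness, part (1) gives an exact sequence
\[
0\to K\otimes\C\to H^3(M_0,\C)/F^2\to H^1(X_0,\cO)\to0 .
\]
The map $H^1(X_0,\Z)\to H^1(X_0,\cO)$ is injective, with cokernel $\Pic^0(X_0)\simeq J^2(\cM)_0$. The snake lemma gives the sequence in part (2). Theorem \ref{vanish} follows, since we have shown that $(*)$ implies $K=0$.
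\end{proof}

\begin{proof}[Proof of Corollary \ref{ct}]
Every block is a single edge, so $H^3(M_0)\simeq\bigoplus_vH^1(X_v)(-1)$. Only the polarisation remains to be discussed. Let $n=(r^2-1)(g-1)$. Extend $\theta$ to $\cM$ as in the proof of Theorem \ref{third}. For every $t\in\Delta$ consider the pairing
\[
(\alpha,\alpha')\mapsto\int_{[M_t]}\theta^{n-3}\cup\alpha\cup\alpha'
\]
on $H^3(M_t)$, where $[M_t]$ is the cycle of the fibre. For $t\neq0$ it is nondegenerate, by the hard Lefschetz theorem. Its pullback under $\phi$ is invariant under the monodromy of every family of smooth curves with a line bundle, hence under $Sp_{2g}(\Z)$. So this pullback is $c$ times the intersection form, for a constant $c\neq0$. The cycles $[M_0]$ and $[M_t]$ are homologous in $\cM|_\Delta$, so the same identity holds for $t=0$. Dividing the pairing by $c$ gives the required principal polarisations.
\end{proof}

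\section{A stable curve for which the theorem fails}

Let $X_0$ consist of two smooth rational curves $R,R'$ and three elliptic curves $T_1,T_2,T_3$, with $T_i$ meeting $R$ at a node $e_i$ and $R'$ at a node $f_i$. This is a stable curve of genus $5$. Choose a smoothing with regular total space, so that all $m_e=1$. Take $r=2$. Using sections through the components, choose $\cL$ and the polarisation with the following degrees:
\[
\begin{array}{c|ccc}
 & R & R' & T_i\\ \hline
d_v & 2 & 2 & 3\\
c_v & 20 & 77 & 51
\end{array}
\]
Then $\chi=5$ and $\mu_v=c_v/100$. To check \eqref{generic}, suppose that $20\rho+77\rho'+51\rho''\equiv0\pmod{100}$, with $0\leq\rho,\rho'\leq2$ and $0\leq\rho''\leq6$. Reduction modulo $10$ gives $\rho''=3\rho'$. The only solutions are then $(0,0,0)$ and $(2,2,6)$.

Orient $e_i$ from $R$ to $T_i$, and $f_i$ from $T_i$ to $R'$. Then \eqref{type} reads
\[
\deg E_R=2-\sum_iu_{e_i},\qquad \deg E_{T_i}=3+l_{e_i}-u_{f_i},\qquad \deg E_{R'}=2+\sum_il_{f_i}.
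\]
The space $A$ consists of those $s$ for which $n=s_{e_i}+s_{f_i}$ does not depend on $i$. We write its points as $(n;\sum_is_{e_i}\varepsilon_i)$, where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis of $\R^3$. For each permutation $(i,j,k)$ of $(1,2,3)$, let $B_{ijk}$ be the box with sides
\[
\begin{array}{cccccc}
e_i & f_i & e_j & f_j & e_k & f_k\\ \hline
\{0\} & [0,1] & [0,1] & \{0\} & [0,1] & [-1,1]
\end{array}
\]
Its relative interior meets $A$. The integral points of $B_{ijk}\cap A$ are
\begin{equation}\label{square}
(0;0),\qquad(0;\varepsilon_k),\qquad(1;\varepsilon_j),\qquad(1;\varepsilon_j+\varepsilon_k).
\end{equation}
They are the vertices of a square, and $B_{ijk}$ is the smallest box containing them.

\begin{lemma}\label{six}
The six boxes $B_{ijk}$ belong to $\Sigma$.
\end{lemma}

\begin{proof}
We construct a stable sheaf of type $B_{ijk}$. Take $E_R=\cO^2$, with distinct constant lines as the kernels at $e_j$ and $e_k$. Take $E_{R'}=\cO\oplus\cO(1)$, with $\cO(1)$ mapping onto $W_{f_i}$. Let $\ell\subset W_{f_j}$ be the image of $\cO(1)$.

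Consider subbundles $G_R,G_{R'},G_i,G_j,G_k$ of the five bundles, of ranks $\rho,\rho',\rho_i,\rho_j,\rho_k$. Let $a_j$, $a_k$, $b$, $c$ be the dimensions of the images of $G_j$ in $W_{e_j}$, of $G_k$ in $W_{e_k}$, of $G_i$ in $W_{f_i}$ and of $G_j$ in $W_{f_j}/\ell$. Each is $0$ or $1$, and $c\leq\rho_j\leq1+c$. By Fact \ref{par}, we can choose the data on $T_i,T_j,T_k$, in degrees $2,3,2$, so that always
\begin{align*}
\chi(G_i)&\leq0.51\rho_i+0.22\rho_i+0.54\,b,\\
\chi(G_j)&\leq0.51\rho_j+0.98\,a_j+0.23\rho_j+0.54\,c,\\
\chi(G_k)&\leq0.51\rho_k+0.98\,a_k.
\end{align*}
Indeed, each of these is an equality for the whole bundle.

Let $\delta_e$ be the dimension subtracted at the node $e$ in \eqref{stab}. Let $a$ be the sum of the dimensions of the images of $G_R$ in $W_{e_j}$ and $W_{e_k}$. Then $\chi(G_R)\leq0.98\rho+0.02a$, because a constant line has $a\geq1$ and any other line subbundle has $\chi\leq0$. Also $\delta_{e_i}\geq0.78\rho+0.22\rho_i$ and $\delta_{e_j}+\delta_{e_k}\geq0.02a+0.98(a_j+a_k)$. Hence
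\[
\chi(G_R)-\delta_{e_i}-\delta_{e_j}-\delta_{e_k}\leq0.20\rho-0.22\rho_i-0.98(a_j+a_k).
\]
The number $\chi(G_{R'})-\delta_{f_i}-\delta_{f_j}-0.77\rho'$ equals $-b-\rho_j$ if $G_{R'}=0$. It equals $-1.54$ if $G_{R'}=E_{R'}$, and $-0.77-c$ if $G_{R'}=\cO(1)$. For any other line subbundle it is at most $0.23-b-\max(1,\rho_j)$. In all four cases
\[
\chi(G_{R'})-\delta_{f_i}-\delta_{f_j}\leq0.77\rho'-0.54\,b-0.23\rho_j-0.54\,c .
\]
Since $W_{f_k}=0$, the sum of the five displayed inequalities is \eqref{stab}.
\end{proof}

\begin{lemma}\label{max}
If $B\supset B_{ijk}$ is admissible, then the integral points of $B\cap A$ are the four points \eqref{square}.
\end{lemma}

\begin{proof}
Let $F$ be stable of type $B$. If $\sum_mu_{e_m}\geq3$, then $E_R$, and hence $F$, has a line bundle quotient on $R$ with $\chi\leq0<0.20$. This contradicts stability. The largest subsheaf of $F$ supported on $R'$ has Euler characteristic $\sum_mu_{f_m}-2$. If this is positive, then $F$ contains $\cO_{R'}$, which has $\chi=1>0.77$. So $B$ has the same upper endpoints as $B_{ijk}$.

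The quotient $E_{T_m}$ of $F$ must have Euler characteristic greater than $1.02$. This gives $l_{e_m}\geq u_{f_m}-1$, so $l_{e_i}=l_{e_k}=0$.

Suppose that $l_{f_j}<0$. By Proposition \ref{local}(1), we may then assume that $B$ differs from $B_{ijk}$ only in having the side $[-1,0]$ at $f_j$. Now $\chi(E_{R'})=2$, so $E_{R'}$ has a nonzero section that maps to zero in $W_{f_i}$. Using this section, we see that $F$ contains the kernel of a map $E_{T_j}\oplus\cO_{R'}\to W_{e_j}\oplus W_{f_j}$. This kernel has Euler characteristic at least $3+1-2=2$, which exceeds $1.02+0.77$. Hence $l_{f_j}=0$.

So only the sides at $f_i$ and $e_j$ can grow, and only to $[-1,1]$. They cannot both grow, since then $W_{f_i}=W_{e_j}=W_{f_k}=0$ and $F$ would be decomposable. A point of $B\cap A$ therefore has $s_{e_i}=0$, $s_{e_k}\in[0,1]$ and $s_{e_j}=s_{f_i}=n\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
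For $B\in\Sigma$, let $\cG(B)$ be the space of $\Q$-valued functions on $B\cap A\cap\Z^N$, modulo constants. Restriction makes $\cG$ a sheaf on $\Sigma$. The polytope $B\cap A$ has integral vertices, because the incidence matrix of $\Gamma$ is totally unimodular. Its direction space is $A\cap\R^{S(B)}$, which is dual to $\Lambda(B)\otimes\R$. Thus $\Lambda_\Q=\Lambda\otimes\Q$ is the subsheaf of $\cG$ given by affine functions.

We define a global section $\kappa$ of $\cG/\Lambda_\Q$. If $B\supset B_{123}$, let $\kappa(B)$ be the class of the indicator function of $(1;\varepsilon_2+\varepsilon_3)$. Otherwise let $\kappa(B)=0$. To check compatibility, let $B'\subset B$ with $B\supset B_{123}$ and $B'\not\supset B_{123}$. By Lemma \ref{max}, the integral points of $B'\cap A$ are at most three vertices of a square. Every function on them is affine, as required.

Suppose that $K\otimes\Q=H^1(\Sigma,\Lambda_\Q)$ is zero. Then $\kappa$ lifts to a global section of $\cG$. Represent it on each $B_{ijk}$ by the function that vanishes at the origin. If two of these boxes share an integral point $p\in A$, they both contain the smallest box containing $0$ and $p$. That box lies in $\Sigma$, since $p/2$ is in its relative interior. So the six functions agree on overlaps and define a single function $\varphi$. For $j\neq k$ put
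\[
\Delta_{jk}=\varphi(1;\varepsilon_j+\varepsilon_k)-\varphi(1;\varepsilon_j)-\varphi(0;\varepsilon_k).
\]
This expression vanishes for linear functions. Hence $\Delta_{23}=1$, and the other five $\Delta_{jk}$ are zero. But for any function $\varphi$,
\[
\Delta_{12}+\Delta_{23}+\Delta_{31}=\Delta_{21}+\Delta_{32}+\Delta_{13}.
\]
This contradiction shows that $K$ is infinite. The assertion on dimensions follows from Theorem \ref{main}(2).
\end{proof}

\begin{remark}
The failure is not caused by normalising. Suppose that on each $T_i$ the difference of the two nodes is not a torsion point. Then $L_{B+\gamma}\not\simeq L_B$ for $0\neq\gamma\in H_\Z$. By Proposition \ref{local}(2), $M_0$ is homeomorphic to its image in $\cU_0$.
\end{remark}

\section{Appendix}

We prove Proposition \ref{local}, keeping the notation of \S\ref{fixed}.

\subsection{Local structure of the relative moduli space}
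Let $F\in\cU_0$, with invariants $k_e$, and put $S=\{e:k_e>0\}$. Let $Z$ be the scheme of tuples $(P,Q,t)$, where $P_e,Q_e$ are $k_e\times k_e$ matrices with $P_eQ_e=Q_eP_e=\tau_e$. By the \emph{neck} at $e$ we mean a small set $\{|x|,|y|<\epsilon\}$ in the family of curves. Its two \emph{ends} are the annuli $|x|>\epsilon/2$ and $|y|>\epsilon/2$.

We use the following theorem of Faltings \cite[Theorems 3.5 and 4.1]{F}; see also \cite[\S4]{NS}. Over an \'etale, and hence over a small analytic, neighbourhood $U$ of $F$ in $\cU$, there is a smooth map $(P,Q,t):U\to Z$, sending $F$ to the origin, with the following property. On the neck at $e$, the sheaf $\cF$ is the sum of a free sheaf of rank $r-k_e$ and the sheaf generated by two columns $f^-,f^+$ of length $k_e$, subject to
\[
xf^+=P_ef^-,\qquad yf^-=Q_ef^+ .
\]

We replace $U$ by its product with a neighbourhood of $1$ in $(\C^*)^S$, and use the new coordinate at $e$ to rescale the first entry of $f^-$. The map to $Z$ remains smooth. This accounts for the factor $\C^a$ in the proposition.

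Let $\omega^\pm$ be the wedge product of $f^\pm$ with a basis of the free summand. Then $\omega^-$ generates $\det\cF$ where $x\neq0$, and $\omega^+$ generates it where $y\neq0$. Let $B$ be a box with side lengths $k_e$. Over $U^*$ we have $\omega^+=x^{-k_e}\det P_e\cdot\omega^-$, that is,
\begin{equation}\label{trans}
y^{l_e}\omega^+=z_e\,x^{-u_e}\omega^- .
\end{equation}

Define a line bundle $\cD_B$ on $\cX\times_CU$ as follows. Away from the nodes it is $\det\cF$. On each neck it is free, with a generator that is identified with $x^{-u_e}\omega^-$ on the $x$-end and with $y^{l_e}\omega^+$ on the $y$-end. Then $F$ has type $B$ exactly when $\cD_B$ and $\cL$ have the same multidegree over $F$. Moreover, $\det E_S\simeq L_B$ exactly when they become isomorphic on $X_S$.

Consider a point of $U$ with $t=0$ at which $P_e$ and $Q_e$ have ranks $\rho^-$ and $\rho^+$. Near it, we can split off invertible blocks of these sizes from $P_e$ and $Q_e$. They contribute free summands of $\cF$, generated by $\rho^-$ entries of $f^+$ and $\rho^+$ entries of $f^-$. At this point $k_e$ drops by $\rho^-+\rho^+$, and the roles of $\omega^-,\omega^+$ are played, up to units, by $x^{-\rho^-}\omega^-$ and $y^{-\rho^+}\omega^+$. So near this point $\cD_B$ is the line bundle attached to the box
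\begin{equation}\label{subbox}
\prod_e[\,l_e+\rk Q_e,\ u_e-\rk P_e\,].
\end{equation}
All ranks with $\rho^-+\rho^+\leq k_e$ occur, since $U\to Z$ is smooth. This proves part (1).

\subsection{The determinant condition}
For $z\in(\C^*)^N$, let $\cO(z)$ be the line bundle that is trivial away from the nodes and has, on the neck at $e$, a generator equal to $1$ on the $x$-end and to $z_e$ on the $y$-end. It depends only on the class $[z]$ in $\T=H^1(\Gamma,\C^*)$. Let $\mathcal J$ be the relative generalised Jacobian. The map $\T\times C\to\mathcal J$ so obtained near $t=0$ identifies $\T$ with the toric part of $\Pic^0(X_0)$. It is therefore an embedding near each point of $\T\times\{0\}$. The image $\T_S$ of $(\C^*)^S$ is the kernel of $\Pic^0(X_0)\to\Pic^0(X_S)$.

Let $F$ have type $B$. Then $\cD_B\otimes\cL^{-1}$ defines a holomorphic map $\delta_B:U\to\mathcal J$. By \eqref{trans} we have $\cD_B\simeq\det\cF\otimes\cO(z)$ over $U^*$. So at a point of $U^*$,
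\begin{equation}\label{detcond}
\det\cF\simeq\cL\iff\delta_B=\cO(z).
\end{equation}

The map $U\to Z\times_C\mathcal J$ is smooth at $F$. To see this, it suffices to check that $\delta_B$ is a submersion on the fibre of $U$ over the origin of $Z$. The rescaling parameters move $\delta_B$ in all the directions of $\T_S$. Twisting $F$ by $\Pic^0(X_0)$ keeps it in this fibre, and moves the image of $\delta_B$ in $\Pic^0(X_S)$ by $r$th powers. This gives the remaining directions.

Call a type $B$ of $F$ \emph{good} if $B^\circ\cap A\neq\emptyset$ and $\delta_B(F)\in\T_S$. These are the conditions in part (2), and only finitely many types satisfy them. Let $B$ be good. By Lemma \ref{cone}, the homomorphism $[z]:Z^*\to\T$ has image $\T_S$. Let $\mathcal Y\subset Z\times\T_S$ be the closure of its graph. Using a local section of $(\C^*)^S\to\T_S$ to rescale one column of each $P_e$, we identify the germ of $\mathcal Y$ at $(0,\delta_B(F))$ with a germ of $Y_B\times\T_S$. This preserves ranks and changes each $z_e$ by a unit.

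Let $U_B$ be the preimage of this germ under the smooth map $U\to Z\times_C\mathcal J$. Then
\begin{equation}\label{UB}
U_B\simeq(Y_B\times\C^{a'},0).
\end{equation}
This germ is irreducible. By \eqref{detcond}, it lies in the closure $\overline M\subset U$ of the locus in $U^*$ where $\det\cF\simeq\cL$.

\subsection{The branches of the closure}

\begin{lemma}\label{branches}
The irreducible components of the germ of $\overline M$ at $F$ are the $U_B$, for $B$ good. They are pairwise distinct.
\end{lemma}

\begin{proof}
Take an arc in $\overline M$, with parameter $\lambda$, that passes through $F$ at $\lambda=0$ and lies in $U^*$ otherwise. Pull the family of curves back to the arc; the total space is a normal surface. The reflexive sheaf $\det\cF\otimes\cL^{-1}$ is trivial on the fibres with $\lambda\neq0$. So a generator of its direct image is a section $\sigma$ that vanishes only on the central fibre. Let $a_v$ be its order along the component $v$.

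We trivialise $\cL$ on the necks. On a neck, a meromorphic function whose divisor is supported on the two axes is a unit times a monomial in $\lambda$ and $y$. So there are an integer $l_e$ and a unit $h$ such that, with $u_e=l_e+k_e$,
\[
\sigma=h\,\lambda^{a_{e^+}}y^{l_e}\omega^+=h\,\lambda^{a_{e^+}}z_e\,x^{-u_e}\omega^- .
\]
This defines a box $B$. It also shows that $\operatorname{ord}z_e=a_{e^-}-a_{e^+}$, which is a coboundary. As $H$ splits over the blocks, the numbers $s_e=\operatorname{ord}z_e/\operatorname{ord}\tau_e$ define a point of $A$. For $e\in S$, both $\det P_e$ and $\det Q_e$ vanish at $\lambda=0$, and their product is $\tau_e^{k_e}$. Hence $s\in B^\circ$.

The functions $z'_e=\lambda^{-\operatorname{ord}z_e}z_e$ are units, and $[z']=[z]$. The sections $\lambda^{-a_v}\sigma$ glue to a trivialisation of $\cD_B\otimes\cL^{-1}\otimes\cO(z')^{-1}$ over the whole arc. So $F$ has type $B$, this type is good, and the arc lies in $U_B$. By the curve selection lemma, the $U_B$ cover the germ of $\overline M$.

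It remains to distinguish them. On $U_B$ we have $\delta_B=\cO(z')$ for some holomorphic map $z':U_B\to(\C^*)^N$. Choose a trivialisation $\sigma'$ of $\cD_B\otimes\cL^{-1}\otimes\cO(z')^{-1}$ over $U_B$. On the two ends of the neck at $e$ it equals $hy^{l_e}\omega^+$ and $hz'_ex^{-u_e}\omega^-$, for a unit $h$ on the neck. At a point of $U_B^*$ we have $[z]=[z']$, so there are constants $w_v\in\C^*$ with
\begin{equation}\label{ratio}
w_{e^-}/w_{e^+}=z_e/z'_e .
\end{equation}
By \eqref{trans}, the sections $w_v\sigma'$ glue to a trivialisation $\sigma$ of $\det\cF\otimes\cL^{-1}$ on the fibre. Such a trivialisation is unique up to a scalar, and $l_e$ is the winding number of $\sigma/\omega^+$ around the $y$-end. So any point of $U_B^*$ determines $B$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{local}]
The points of the normalisation over $F$ correspond to the branches at $F$. So Lemma \ref{branches} gives (2).

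Apply the lemma at a nearby point of $U_B$ with $t=0$. The winding numbers show that $U_B$ has only one branch there, namely the one with box \eqref{subbox}. By \eqref{UB}, each factor $Y_i$ of $Y_B$ is therefore locally irreducible along $t_i=0$, near the origin. It is smooth where $t_i\neq0$. Hence the normalisation of $U_B$ is a homeomorphism, which gives (3).

For (4), let $\mathcal N_v$ be the restriction of $\det\cF\otimes\cL^{-1}$ along the section through the component $v$. This is a line bundle on $\cM$. Over $\cM^*$, the bundle $\det\cF\otimes\cL^{-1}$ is pulled back from the base. So $\mathcal N_{e^-}\otimes\mathcal N_{e^+}^{-1}$ has a canonical generating section there. In the local generator given by $\sigma'$, this section is the function \eqref{ratio}.

For (5), note that the closure in $\cM$ of the part lying over the punctured diagonal, or the punctured line, is finite and birational over the corresponding closure in $\cU$. Its normalisation is thus $\cM'$, respectively $\cM''$. This defines the natural maps. For the diagonal, both central fibres are described by (2), and the map preserves $F$ and the winding numbers. It is therefore a continuous bijection of compact Hausdorff spaces. For the line, the fibre of $Y_2$ over $c$ is a coset of an algebraic group, and so is smooth. By (3), the space $\cM|_{t_2=c}$ is locally irreducible, and the locus $t_1\neq0$ is dense in it. Hence its normalisation map is a homeomorphism.
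\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BDS} P. Barik, A. Dey and B.~N. Suhas, \emph{Intersection Poincar\'e polynomial for Nagaraj--Seshadri moduli space}, arXiv:1702.06686.

\bibitem{B} S. Basu, \emph{On a relative Mumford--Newstead theorem}, arXiv:1501.07347.

\bibitem{BDK} S. Basu, A. Dan and I. Kaur, \emph{Degeneration of intermediate Jacobians and the Torelli theorem}, Doc. Math. \textbf{24} (2019); arXiv:1809.08604.

\bibitem{DK} A. Dan and I. Kaur, \emph{N\'eron models of intermediate Jacobians associated to moduli spaces}, arXiv:2001.02303.

\bibitem{DN} J.-M. Drezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

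\bibitem{F} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. \textbf{304} (1996), 489--515.

\bibitem{G} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem{MS} V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{MN} D. Mumford and P. Newstead, \emph{Periods of a moduli space of bundles on curves}, Amer. J. Math. \textbf{90} (1968), 1200--1208.

\bibitem{NS} D.~S. Nagaraj and C.~S. Seshadri, \emph{Degenerations of the moduli spaces of vector bundles on curves I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 101--137.

\bibitem{NR} M.~S. Narasimhan and S. Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. \textbf{101} (1975), 391--417.

\bibitem{OS} T. Oda and C.~S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

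\bibitem{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem{Su1} X. Sun, \emph{Degeneration of $SL(n)$-bundles on a reducible curve}, arXiv:math/0112072.

\bibitem{Su2} X. Sun, \emph{Moduli spaces of $SL(r)$-bundles on singular irreducible curves}, arXiv:math/0303198.

\bibitem{T} M. Teixidor i Bigas, \emph{Moduli spaces of vector bundles on reducible curves}, Amer. J. Math. \textbf{117} (1995), 125--139.

\end{thebibliography}
\end{document}
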